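\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\length{length}
\newcommand\GL{\mathrm{GL}}
\newcommand\OO{\mathcal O}
\newcommand\EE{\mathbb E}
\newcommand\tw{\tilde w}
\newcommand\lI{\ell_{\mathrm I}}
\newcommand\lII{\ell_{\mathrm{II}}}
\numberwithin{equation}{section}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Ekedahl-Oort strata of affine Deligne-Lusztig varieties up to depth two}
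\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schremmer and Viehmann described the affine Deligne-Lusztig varieties $X_x(b)$ attached to Ekedahl-Oort strata for pairs $(G,\mu)$ of depth less than $2$. We prove their conclusions for arbitrary $\mu$, assuming only that the Newton point of $b$ is at distance less than $2$ from $\mu$. At distance at most $2$ we prove equidimensionality, a dimension formula, and transitivity of $J_b(F)$ on the irreducible components. For all unramified pairs of depth at most $2$, every such variety is a disjoint union of iterated fibrations over classical Deligne-Lusztig varieties. The next possible value of the depth is $21/10$, and there this description fails. The proofs use no classification.
\end{abstract}

The intersections of Newton strata with Ekedahl-Oort strata in the reduction of a Shimura variety are governed by the affine Deligne-Lusztig varieties (ADLVs) $X_x(b)$ with $x\in\Adm(\mu)^K$. One would like to know the set $B(G)_x$ of classes $[b]$ with $X_x(b)\ne\emptyset$, the dimension of $X_x(b)$, and its irreducible components. G\"ortz, He and Nie \cite{GHN} treated the fully Hodge-Newton decomposable pairs $(G,\mu)$. Schremmer and Viehmann \cite{SV} introduced the invariant
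\[\depth(G,\mu)=\max_\OO\,\langle\mu,\omega_\OO\rangle,\]
where $\OO$ runs through the Frobenius orbits of simple roots and $\omega_\OO$ is the sum of the corresponding fundamental weights. The pairs of \cite{GHN} are those of depth at most $1$.

For $G$ unramified, $K$ hyperspecial and $\depth(G,\mu)<2$, Theorem A of \cite{SV} says the following. The set $B(G)_x$ is an interval. Each non-empty $X_x(b)$ is equidimensional of explicit dimension. Its irreducible components form one $J_b(F)$-orbit, and they are products of classical Deligne-Lusztig varieties with copies of $\mathbb A^1$ and $\mathbb G_m$. The proof classifies these pairs, partly by computer, and applies the theory of elements of positive and geometric Coxeter type \cite{HNY,SSY,NSY}.

The bound excludes $\mathrm{GU}(2,n-2)$ at an inert prime for $n\geq5$, which has depth exactly $2$. Its basic locus was studied by Fox-Imai \cite{FI} and Fox-Howard-Imai \cite{FHI}, and Shimada \cite{Shi} decomposed it into iterated fibrations over Deligne-Lusztig varieties. We treat all pairs of depth $2$, and we also obtain results for pairs of arbitrary depth. For this we let the depth depend on $b$.

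\begin{definition*}
The \emph{relative depth} of $[b]\in B(G,\mu)$ is
\[\depth(G,\mu,b):=\max_\OO\,\langle\mu-\nu(b),\omega_\OO\rangle.\]
\end{definition*}

It equals $\depth(G,\mu)$ for basic $b$, and it weakly decreases as $[b]$ increases. Let $R(x)$ be the set of the $\ell(x)$ elements obtained by deleting one letter from a reduced word for $x$, and put
\[r_x(b):=\tfrac12\,\#\{y\in R(x)\mid[\dot y]\not\leq[b]\}.\]
In the following theorems, $G$ is quasi-split, $K$ is a $\sigma$-stable special parahoric subgroup, $\mu$ is any dominant cocharacter, $x\in\Adm(\mu)^K$ and $[b]\in B(G,\mu)$. All ADLVs are taken up to perfection. An \emph{iterated fibration} is a composition of \'etale locally trivial fibrations whose fibres are affine spaces or $\mathbb G_m$.

\begin{alphatheorem}\label{A}
Assume that $\depth(G,\mu,b)\leq2$ and $X_x(b)\neq\emptyset$.
\begin{enumerate}[(a)]
\item We have $[\dot x]\leq[b]$.
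\item $X_x(b)$ is equidimensional of dimension $\ell(x)-\langle\nu(b),2\rho\rangle-r_x(b)$.
\item $J_b(F)$ acts transitively on the set of irreducible components of $X_x(b)$.
\end{enumerate}
\end{alphatheorem}

\begin{alphatheorem}\label{B}
Assume that $\depth(G,\mu,b)<2$.
\begin{enumerate}[(a)]
\item $X_x(b)\neq\emptyset$ if and only if $[\dot x]\leq[b]$ and for every break point $\OO$ of $\nu(b)$ there is a $y\in R(x)\cup\{x\}$ with $[\dot y]\leq[b]$ and $\langle\nu(\dot y),\omega_\OO\rangle=\langle\nu(b),\omega_\OO\rangle$.
\item In this case $B(G)_x$ contains every class between $[b]$ and its largest element $[b_{x,\max}]$, and
\[\dim X_x(b)=\tfrac12\bigl(\ell(x)+\ell_{R,\sigma}(\cl x)-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).\]
\item Each connected component of $X_x(b)$ is an iterated fibration over a classical Deligne-Lusztig variety $X'$ of Coxeter type for a parahoric subgroup of $J_b(F)$. If $G$ is unramified, it is a product $X'\times\mathbb G_m^i\times\mathbb A^j$.
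\end{enumerate}
\end{alphatheorem}

If $\depth(G,\mu)<2$, both theorems apply to all $[b]$, and we recover \cite[Theorem A]{SV} with $[\dot x]$ as the smallest element of $B(G)_x$. The next theorem completes the description in depth $2$. As usual, it suffices to consider one simple factor.

\begin{alphatheorem}\label{C}
Let $G$ be unramified with $F$-simple adjoint group, let $K$ be hyperspecial, and assume that $\depth(G,\mu)\leq2$.
\begin{enumerate}[(a)]
\item If $[b]$ is not basic, all conclusions of Theorem \ref{B} hold.
\item If $[b]$ is basic, then $X_x(b)\neq\emptyset$ if and only if $[\dot x]=[b]$. In this case there is a decomposition into open and closed subschemes
\[X_x(b)=\bigsqcup_{j\in J_b(F)/\mathcal P}jY.\]
Here $\mathcal P$ is a parahoric subgroup of $J_b(F)$, and $Y$ is an iterated fibration in affine spaces, of relative dimension $r_x(b)$, over a classical Deligne-Lusztig variety for $\mathcal P$.
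\end{enumerate}
\end{alphatheorem}

Besides $\mathrm{GU}(2,n-2)$, the Shimura data of depth exactly $2$ include $\mathrm{GU}(3,3)$ at an inert prime, $\mathrm{GSp}_8$, and the split pairs $(\GL_8,\omega_4^\vee)$, $(\GL_9,\omega_3^\vee)$, $(D_6,\omega_6^\vee)$ and $(E_6,\omega_1^\vee)$. In none of the three theorems can the bound be relaxed.

\begin{alphatheorem}\label{D}
The relative depth takes no value strictly between $2$ and $21/10$. For the pair $(\GL_{10},\omega_3^\vee)$, of depth $21/10$, there is an $x\in\Adm(\mu)^K$ with the following properties.
\begin{enumerate}[(a)]
\item The class $[\dot x]$ is not basic, but $B(G)_x$ contains the basic class.
\item The class $[\dot x]$ has relative depth $2$, and the connected components of $X_x(\dot x)$ are not iterated fibrations over Deligne-Lusztig varieties for parahoric subgroups of $J_{\dot x}(F)$.
\end{enumerate}
\end{alphatheorem}

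Example \ref{ex} shows that $B(G)_x$ need not be an interval in depth $2$, and that Theorem \ref{A} (c) fails at Iwahori level. For non-basic classes of relative depth exactly $2$ we give only the necessary condition of Theorem \ref{A} (a) for non-emptiness.

The number $2$ has a uniform explanation. The Deligne-Lusztig reduction depends only on the Iwahori-Weyl group. We may therefore compute it in a loop group in which Frobenius is replaced by a pinned automorphism, as in He's work on affine Lusztig varieties \cite{HeL}. There, following Kottwitz \cite{Kot}, Newton points are read off from traces on fundamental representations. As for Viehmann's truncations of level one \cite{Vie}, it suffices to consider $\dot x$ times the first congruence subgroup. On this set the two leading coefficients of each trace are \emph{affine-linear} functions, so closed Newton strata of relative depth at most $2$ become affine subspaces.

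In Section \ref{sec:lin} we turn this into an identity for reduction paths. Counting identities for such paths were used by He-Nie-Yu \cite{HNY}, and the classes of the elements of $R(x)$ play a role similar to the inversion multisets of Galashin-Lam \cite{GL}. In Section \ref{sec:AB} we deduce Theorem \ref{A} using purity, in the manner of \cite{MV}, and Theorem \ref{B} using a congruence modulo $p$. Sections \ref{sec:basic} and \ref{sec:sharp} contain the proofs of Theorems \ref{C} and \ref{D}.

\section{Notation and preliminaries}

We follow the notation of \cite[Section 1]{SV}. Thus $F$ is a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$, and $\widetilde W=X_*(T)_{\Gamma_0}\rtimes W_0$ is the Iwahori-Weyl group of $G$, with projection $\cl:\widetilde W\to W_0$. The Iwahori subgroup $I\subseteq K$ belongs to the base alcove $\mathfrak a$.

Let $V$ be the reduced apartment, with origin the vertex of $K$, on which $\varepsilon^\lambda$ acts as translation by $\lambda$. The affine roots are the functions $a=\alpha+n$, with $n\in\mathbb Z$ and $\alpha$ in a reduced root system $\Phi$ with basis $\Delta$. We write $a>0$ if $a$ is positive on $\mathfrak a$, and call $a(0)$ the \emph{level} of $a$. All classes that we compare have the same Kottwitz point, so we replace cocharacters and Newton points by their images in $V$.

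We use only two properties of the elements $x\in\Adm(\mu)^K$. First, $x\in W_0\varepsilon^{\mu'}W_0$ for a dominant $\mu'\leq\mu$. Second, $x$ is minimal in $xW_0$, that is,
\begin{equation}\label{eq:min}
a>0,\ a(0)=0\quad\Longrightarrow\quad x\sigma(a)>0.
\end{equation}
Let $\Phi_0\subseteq\Phi$ be the subsystem of roots whose whole $x\sigma$-orbit has level $0$, and let $\Phi_0^+$ consist of those that are positive on $\mathfrak a$. By \eqref{eq:min}, $\Phi_0^+$ is $x\sigma$-stable. Iterating $x\sigma$ on any other positive root of level $0$ leads, through such roots, to a root of level at least $1$.

A \emph{break point} of a dominant $\nu\in V^\sigma$ is a $\sigma$-orbit $\OO\subseteq\Delta$ with $\langle\nu,\alpha\rangle>0$ for $\alpha\in\OO$. For dominant $\nu,\nu'\in V^\sigma$ we have
\begin{equation}\label{eq:break}
\nu\leq\nu'\iff\langle\nu,\omega_\OO\rangle\leq\langle\nu',\omega_\OO\rangle\text{ for all break points $\OO$ of $\nu$}.
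\end{equation}
Indeed, assume the right side, write $\nu'-\nu=\sum c_\alpha\alpha^\vee$, and let $J$ be the set of simple roots vanishing on $\nu$. Then $\sum_{\alpha\in J}c_\alpha\alpha^\vee$ is dominant for $J$, so its coefficients are non-negative.

For $y\in\widetilde W$, some power $(y\sigma)^n$ acts as a translation by $n\nu_y$, and $\nu(\dot y)$ is the dominant conjugate of $\nu_y$. Put $V_y=\{v\in V\mid y\sigma(v)=v+\nu_y\}$. For $w\in W_0$ put $\ell_{R,\sigma}(w)=\dim V^\sigma-\dim V^{w\sigma}$. If $y$ is straight, then $\ell_{R,\sigma}(\cl y)=\defect(\dot y)$, cf.\ \cite{Kot,SSY}.

\begin{lemma}\label{lem:refl}
Let $\phi\in W_0\sigma$ and $\beta_1,\dots,\beta_m\in\Phi$. The fixed space of $s_{\beta_1}\cdots s_{\beta_m}\phi$ contains $V^\phi\cap\bigcap\ker\beta_i$. Equality holds if the $\beta_i$ are linearly independent on $V^\phi$, or equivalently if the $\beta_i^\vee$ are linearly independent modulo $(1-\phi)V$.
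\end{lemma}
\begin{proof}
For a fixed vector $v$, the difference $\phi v-v$ lies in the span of the $\beta_i^\vee$. Independence gives $\phi v=v$, and then $\beta_i(v)=0$ for all $i$.
\end{proof}

We recall reduction trees. Write $y\approx y'$ if $y'$ arises from $y$ by length-preserving $\sigma$-conjugations by simple reflections. If $y$ is not of minimal length in its $\sigma$-conjugacy class, there are $y'\approx y$ and a simple reflection $s$ with $\ell(sy'\sigma(s))=\ell(y)-2$, see \cite{HN}. One draws an edge of type I from $y$ to $sy'$ and an edge of type II from $y$ to $sy'\sigma(s)$. Starting at $x$ this gives a tree, which we fix. A \emph{path} $\gamma$ runs from $x$ to a leaf $e_\gamma$. It has $\lI(\gamma)$ and $\lII(\gamma)$ edges of the two types, and its \emph{class} is $[b_\gamma]=[\dot e_\gamma]$.

By \cite[Propositions 2.5 and 2.8]{HN}, we may change each leaf $e$ by $\approx$ so that the following holds. The closure of $\mathfrak a$ contains a rational point $v\in V_e$ such that every wall through $v$ contains $V_e$. If $J$ is the set of simple reflections fixing $v$, then
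\begin{equation}\label{eq:leaf}
e=uy,\quad u\in W_J,\quad y\text{ straight},\quad y\sigma(J)y^{-1}=J,\quad\ell(e)=\ell(u)+\langle\nu(\dot e),2\rho\rangle.
\end{equation}
Since $W_J$ fixes $V_e$, the support of $u$ meets every $y\sigma$-orbit in $J$.

\begin{proposition}[{\cite[Corollary 2.5.3]{GH}, \cite[Theorems 3.5 and 4.8]{He}}]\label{prop:tree}
For a leaf $e$ we have $IeI\subseteq[\dot e]$, and $X_e(\dot e)$ is a disjoint union of copies of the irreducible Deligne-Lusztig variety for $u$, permuted transitively by $J_{\dot e}(F)$. The variety $X_x(b)$ is a disjoint union of locally closed pieces $X_\gamma$, indexed by the paths of class $[b]$. Each $X_\gamma$ is a $J_b(F)$-equivariant iterated fibration over $X_{e_\gamma}(b)$, with $\lI(\gamma)$ fibres $\mathbb G_m$ and $\lII(\gamma)$ fibres $\mathbb A^1$. In particular,
\[\dim X_\gamma=\lI(\gamma)+\lII(\gamma)+\ell(u)=\ell(x)-\langle\nu(b),2\rho\rangle-\lII(\gamma).\]
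\end{proposition}

We use purity of the Newton stratification in the following form.

\begin{proposition}[{\cite[Theorem 5.2, Remark 5.3 and Theorem 5.6]{SV}}]\label{prop:purity}
Let $[b]\in B(G)_x$, and let $l$ be the maximal length of a chain $[b]<[b_1]<\dots<[b_l]$ in $B(G)_x$.
\begin{enumerate}[(a)]
\item Every irreducible component of $X_x(b)$ has dimension at least $\ell(x)-\langle\nu(b),2\rho\rangle-l$.
\item If $\dim X_x(b)\leq\ell(x)-\langle\nu(b),2\rho\rangle-\length([b],[b_{x,\max}])$, the length being taken in $B(G)$, then $B(G)_x$ contains all classes between $[b]$ and $[b_{x,\max}]$.
\end{enumerate}
\end{proposition}

\section{A linear model for Newton strata}\label{sec:lin}

Consider the polynomial
\[F_{x,b}(t)=\sum_{\gamma:\ [b_\gamma]\leq[b]}(1-t)^{\lI(\gamma)}\,t^{\lII(\gamma)}.\]
This section is devoted to the following identity.

\begin{proposition}\label{prop:key}
Let $x\in\Adm(\mu)^K$ and $\depth(G,\mu,b)\leq2$. Then $F_{x,b}=t^{r_x(b)}$ if $[\dot x]\leq[b]$, and $F_{x,b}=0$ otherwise.
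\end{proposition}

\subsection{Paths with at most one edge of type I}

\begin{lemma}\label{lem:first}
The unique path with $\lI=0$ has class $[\dot x]$. The multiset of the classes $[\dot y]$, $y\in R(x)$, consists of two copies of $[b_\gamma]$ for each path with $\lI(\gamma)=1$, and of further classes $\leq[\dot x]$. Hence $F_{x,b}(1)=0$ if $[\dot x]\not\leq[b]$, and otherwise $F_{x,b}(1)=1$ and $F_{x,b}'(1)=r_x(b)$.
\end{lemma}
\begin{proof}
Edges of type II are $\sigma$-conjugations, which gives the first claim. We follow the multiset along this path. A step in $\approx$ moves a letter from one end of a reduced word to the other, so it preserves the multiset. Passing from $y'$ to $sy'\sigma(s)$ removes two copies of the class of $sy'$. This is the class of the path with $\lI=1$ that branches off there. At the leaf $e$, the elements of $R(e)$ lie in the closure of $IeI\subseteq[\dot x]$, so their classes are $\leq[\dot x]$.

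If $[\dot x]\leq[b]$, then $F'_{x,b}(1)$ is the number of edges of this path minus the number of paths with $\lI(\gamma)=1$ and $[b_\gamma]\leq[b]$. This difference is $r_x(b)$.
\end{proof}

\subsection{Traces and Newton points}

Let $H$ be the simply connected Chevalley group over $\overline{\mathbb F}_p$ with root system $\Phi$ and maximal torus $S$. Let $\theta$ be the pinned automorphism inducing $\sigma$ on $\Phi$. Let $E=\bigcup_N\overline{\mathbb F}_p(\!(\pi^{-1/N})\!)$, and extend the degree in $\pi$ to its algebraic closure.

For $g\in H(E)$ and $\theta^N=1$, the semisimple part of $(g\theta)^N\in H(E)$ is geometrically conjugate to a point of $S$. We write the degree of this point as $N\nu(g)$, with $\nu(g)\in V$ dominant. As $(g\theta)^N$ commutes with $g\theta$, we have $\nu(g)\in V^\sigma$.

Let $M_\OO$ be the irreducible representation of $H$ of highest weight $\omega_\OO$. We let $\theta$ act on it fixing a highest weight vector, and put $\chi_\OO(g)=\tr(g\theta\mid M_\OO)$. Both $\nu$ and $\chi_\OO$ are invariant under $g\mapsto h^{-1}g\theta(h)$.

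\begin{lemma}[cf.\ \cite{Kot}]\label{lem:trace}
Let $\nu\in V^\sigma$ be dominant and $g\in H(E)$.
\begin{enumerate}[(a)]
\item We have $\nu(g)\leq\nu$ if and only if $\deg\chi_\OO(g)\leq\langle\nu,\omega_\OO\rangle$ for all $\OO$.
\item In this case, let $c_\OO(g)$ be the coefficient of $\pi^{\langle\nu,\omega_\OO\rangle}$ in $\chi_\OO(g)$. For a break point $\OO$ of $\nu$, we have $c_\OO(g)\neq0$ if and only if $\langle\nu(g),\omega_\OO\rangle=\langle\nu,\omega_\OO\rangle$. This holds at all break points of $\nu$ if and only if $\nu(g)=\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues of $g\theta$ on $M_\OO$ have degrees $\langle\nu(g),\xi\rangle$, where $\xi$ runs through the weights. So $\deg\chi_\OO(g)\leq\langle\nu(g),\omega_\OO\rangle$. Equality holds at break points of $\nu(g)$, since there the largest degree occurs only once. If $\nu(g)\leq\nu$ and both have the same value at a break point of $\nu$, then this is also a break point of $\nu(g)$. Now apply \eqref{eq:break}.
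\end{proof}

We write $c(g)=(c_\OO(g))_\OO\in\mathbb A^{\Delta/\sigma}$.

\subsection{The reduction tree as a probability distribution}

Let $k\subset\overline{\mathbb F}_p$ be a finite field with $Q$ elements. It is always assumed to contain a field of definition of the finitely many objects chosen so far. To the affine root $\alpha+n$ we attach the subgroup $x_\alpha(k\pi^{-n})$ of the root group of $\alpha$. Let $\mathcal K_1$ be the kernel of $H(k[\![\pi^{-1}]\!])\to H(k)$. The pro-$p$ Iwahori subgroup for $\mathfrak a$ is $\mathcal I=U_0\ltimes\mathcal K_1$, where $U_0\subset H(k)$ belongs to the positive affine roots of level $0$.

A \emph{lift} of $\varepsilon^\lambda w\in\widetilde W$ is an element $n=\pi^\lambda\dot w$, with $\dot w\in N_H(S)$ above $w$. Let $m_n$ be the uniform probability measure on $\mathcal In\mathcal I$. For a bounded measurable function $f$ invariant under $\theta$-conjugation, put $\EE_n(f)=\int f\,dm_n$. This is also the average of $f$ over $\mathcal In$.

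\begin{lemma}\label{lem:measure}
Let $n$ lift $x$. For each path $\gamma$ there are a lift $n_\gamma$ of $e_\gamma$ and roots $\beta_1,\dots,\beta_{\lI(\gamma)}$ such that, with $\eta_\gamma(z)=\prod\beta_i^\vee(z_i)$,
\[\EE_n(f)=\sum_\gamma Q^{-\lI(\gamma)-\lII(\gamma)}\sum_{z\in(k^\times)^{\lI(\gamma)}}\EE_{\eta_\gamma(z)n_\gamma}(f).\]
Moreover, $\cl(x)\sigma$ is $W_0$-conjugate to $s_{\beta_1}\cdots s_{\beta_{\lI(\gamma)}}\cl(e_\gamma)\sigma$.
\end{lemma}
\begin{proof}
We have $m_{n'}*m_{n''}=m_{n'n''}$ when the lengths add. For a simple reflection $s$ with $\cl(s)=s_\alpha$, a computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq:quad}
m_{\dot s^{-1}}*m_{\dot s}=Q^{-1}m_1+Q^{-1}\sum_{z\in k^\times}m_{\alpha^\vee(z)\dot s}.
\end{equation}
Also, $f$ has the same integral against $m*m'$ as against $m'*\theta(m)$. So if $n'$ lifts a node $y'$, then $\EE_{n'}=\EE_{\dot s^{-1}n'\theta(\dot s)}$ for a step in $\approx$. At a branching,
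\[\EE_{n'}=Q^{-1}\EE_{\dot s^{-1}n'\theta(\dot s)}+Q^{-1}\sum_{z\in k^\times}\EE_{\alpha^\vee(z)\dot s^{-1}n'}.\]
Each step applies $s_\alpha$ to the roots collected so far, and an edge of type I puts $\alpha$ in front of the list. Both claims follow by induction.
\end{proof}

Fix a path $\gamma$, and write $e=e_\gamma=uy$ with $v$ and $J$ as in \eqref{eq:leaf}. Let $L\subseteq H$ be the reductive subgroup generated by $S$ and the root groups for the gradients of the affine roots vanishing at $v$. The positive ones among these define a Borel subgroup $SU$ of $L$. The Weyl group of $L$ is $W_J$, and $L$ centralizes $\nu_e$.

Choose a reduced word $u=s_1\cdots s_m$, let $\alpha_1,\dots,\alpha_m$ be the corresponding simple roots of $L$, and put $\dot u=\dot s_1\cdots\dot s_m\in L_{\mathrm{der}}$. Then
\[\pi^{-v}\,n_\gamma\theta\,\pi^v=\dot u\,\pi^{\nu_e}\,n_0\theta\]
with $n_0\in N_H(S)$ above $\cl(y)$. The automorphism $\phi=\Ad(n_0\theta)$ preserves $L$, $S$, $U$ and $\nu_e$. Let $M_\OO^{\mathrm{top}}$ be the sum of the weight spaces on which $\nu_e$ is maximal, and put
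\[c_\gamma(l)=\bigl(\tr(l\,n_0\theta\mid M_\OO^{\mathrm{top}})\bigr)_\OO\qquad(l\in L).\]

\begin{lemma}\label{lem:leaf}
Let $\tau\in S(k)$. Every $g\in\mathcal I\tau n_\gamma$ has $\nu(g)=\nu(b_\gamma)$. If $g$ is uniformly distributed, then $c(g)$, formed for $\nu=\nu(b_\gamma)$, is distributed as $c_\gamma(l)$ for uniform $l\in U(k)\tau\dot u\,U(k)$.
\end{lemma}
\begin{proof}
The group $\pi^{-v}\mathcal I\pi^v$ consists of integral points of $H$, and reduction maps it onto $U(k)$. So $g\theta$ is conjugate to $h\tau\dot u\pi^{\nu_e}n_0\theta$, with $h$ integral and $\bar h\in U(k)$ uniformly distributed. Hence $\deg\chi_\OO(g)\leq\langle\nu,\omega_\OO\rangle$ and $c(g)=c_\gamma(\bar h\tau\dot u)$. At a break point of $\nu$ the space $M_\OO^{\mathrm{top}}$ is a line, so $c_\OO(g)\ne0$. We conclude by Lemma \ref{lem:trace} and the invariance of $c_\gamma$ under $\phi$-conjugation.
\end{proof}

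In particular, for every lift $n$ of $x$,
\begin{equation}\label{eq:prob}
m_n\{g\mid\nu(g)\leq\nu(b)\}=F_{x,b}(Q^{-1}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{lemma}\label{lem:K1}
Every $x\in\Adm(\mu)^K$ has a lift $n$ such that $\EE_n(f)$ is the average of $f$ over $\mathcal K_1n$, for all $k$ and $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:min}, $\Ad(n\theta)$ maps $U_0$ into $\mathcal I$. Projecting to $U_0$ gives an endomorphism $\psi$ of $U_0$, and
\[h^{-1}\,\mathcal K_1n\,\theta(h)=\mathcal K_1\,h^{-1}\psi(h)\,n\qquad(h\in U_0).\]
So it suffices that $h\mapsto h^{-1}\psi(h)$ be bijective, that is, that $\psi$ have no fixed point other than $1$.

A fixed point lies in the image of every power of $\psi$, hence in the subgroup belonging to $\Phi_0^+$. Choose $N>0$ with $(\cl(x)\sigma)^N=1$ and $\theta^N=1$. Then $\psi^N$ acts by a scalar on the root group of each $\alpha\in\Phi_0^+$. Replacing $n$ by $\tau n$ with $\tau\in S$ multiplies this scalar by the value at $\tau$ of the character $\sum_{j=1}^N(\cl(x)\sigma)^j\alpha$. This character is a sum of elements of $\Phi_0^+$, so it is non-trivial. For general $\tau$, all the scalars therefore differ from $1$.
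\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $n$ as in Lemma \ref{lem:K1}, and put $d_\OO=\langle\mu,\omega_\OO\rangle$. The matrix entries of $n\theta$ on $M_\OO$ lie in $\pi^{d_\OO}k[\![\pi^{-1}]\!]$. An element $h\in\mathcal K_1$ acts as $1+\pi^{-1}X+O(\pi^{-2})$, where $X\in(\Lie H)(k)$ is uniformly distributed if $h$ is. Hence
\begin{equation}\label{eq:linear}
\chi_\OO(hn)=\chi_\OO(n)+\Lambda_\OO(X)\,\pi^{d_\OO-1}+O(\pi^{d_\OO-2})
\end{equation}
for a linear form $\Lambda_\OO$ on $\Lie H$.

By assumption $d_\OO-2\leq\langle\nu(b),\omega_\OO\rangle$. So by Lemma \ref{lem:trace}, the condition $\nu(hn)\leq\nu(b)$ says that $X$ lies in a possibly empty affine subspace $Z\subseteq\Lie H$, which does not depend on $k$. As \eqref{eq:prob} holds for infinitely many $Q$, the polynomial $F_{x,b}$ is $0$ or $t^{\operatorname{codim}Z}$. Lemma \ref{lem:first} decides between the two cases and determines the exponent.
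\end{proof}

\section{Irreducible components}\label{sec:AB}

\subsection{Relative depth at most 2}

\begin{proof}[Proof of Theorem \ref{A}]
There is a path of class $[b]$, and every path contributes positively to $F_{x,b}$ on $0<t<1$. So $F_{x,b}\neq0$. Proposition \ref{prop:key} gives (a) and $F_{x,b}=t^r$ with $r=r_x(b)$. Comparing lowest terms, exactly one path $\gamma_0$ of class $\leq[b]$ has $\lII=r$, and all others have $\lII>r$.

Let $[b]<[b_1]<\dots<[b_l]$ be a chain in $B(G)_x$. Proposition \ref{prop:key} applies to each $[b_i]$, and the functions $F_{x,b_i}$ increase strictly with $i$ on $0<t<1$. Hence $r>r_x(b_1)>\dots>r_x(b_l)\geq0$, so $l\leq r$.

By Proposition \ref{prop:purity} (a), every irreducible component of $X_x(b)$ has dimension at least $\ell(x)-\langle\nu(b),2\rho\rangle-r$. By Proposition \ref{prop:tree}, the path $\gamma_0$ must then have class $[b]$, and $X_{\gamma_0}$ is dense in $X_x(b)$. This proves (b) and (c).
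\end{proof}

\subsection{Relative depth less than 2}

Under the strict inequality, the map $c$ is itself affine-linear. We compare this with the following count. For a path $\gamma$ we keep the notation of Section \ref{sec:lin}. Let $\delta_\gamma$ be the rank of the family of coroots $\beta_1^\vee,\dots,\beta_{\lI(\gamma)}^\vee,\alpha_1^\vee,\dots,\alpha_m^\vee$ modulo $(1-\phi)V$. For $c_0\in\mathbb A^{\Delta/\sigma}$ put
\[N_\gamma(c_0)=\frac1{\#U(k)}\,\#\bigl\{(z,l)\ \big|\ z\in(k^\times)^{\lI(\gamma)},\ l\in U(k)\eta_\gamma(z)\dot u\,U(k),\ c_\gamma(l)=c_0\bigr\}.\]

\begin{lemma}\label{lem:count}
There is an irreducible closed subvariety $C_\gamma\subseteq\mathbb A^{\Delta/\sigma}$ of dimension $\delta_\gamma$ outside which $N_\gamma$ vanishes. For $c_0$ in a dense open subset of $C_\gamma$ and all sufficiently large $k$, the number $N_\gamma(c_0)$ is non-zero, and its $p$-adic valuation does not depend on $k$.
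\end{lemma}
\begin{proof}
Let $S^\circ\subseteq S$ be generated by $(1-\phi)S$ and the images of the above coroots. Put $\bar S=S^\circ/(1-\phi)S$, a torus of dimension $\delta_\gamma$. Since the support of $u$ meets every orbit in $J$, the torus $S^\circ$ contains $S\cap L_{\mathrm{der}}$. The group $L^\circ=S^\circ L_{\mathrm{der}}$ is stable under $\phi$-conjugation by $L$, and it contains all $l$ that we count.

Every automorphism of $L$ fixes a Borel subgroup \cite[Theorem 7.2]{Ste}. So each $l\in L^\circ$ is $\phi$-conjugate to an element of $\tau U$ with $\tau\in S^\circ$. Contracting $U$ by a $\phi$-invariant cocharacter shows that $c_\gamma(l)=c_\gamma(\tau)$. Let $C_\gamma$ be the closure of the image of the induced map $c_\gamma:\bar S\to\mathbb A^{\Delta/\sigma}$.

\emph{This map has finite fibres.} Otherwise a fibre contains a curve, which cannot be complete. We then find $\tau\in S^\circ(\overline{\mathbb F}_p(\!(\zeta)\!))$ such that $c_\gamma(\tau)$ is constant and the valuation of $\tau$ has non-zero $\phi$-average $-\nu'$. Substitute $\zeta=\pi^{-\epsilon}$ for a small rational $\epsilon>0$, and put $g=\tau\pi^{\nu_e}n_0$. Lemma \ref{lem:trace} gives $\nu(g)=\nu(b_\gamma)$. But $\nu(g)$ is conjugate to $\nu_e+\epsilon\nu'$, a contradiction. Thus $\dim C_\gamma=\delta_\gamma$.

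\emph{Fixed Borel subgroups.} Call $\tau\in S^\circ$ regular if $\Ad(\tau)\phi$ has no eigenvalue $1$ on $\Lie U$, and if the elements $\dot w^{-1}\tau\phi(\dot w)$ for $w\in W_J^\phi$ have distinct images in $\bar S$. This defines a dense open subset of $\bar S$, because the sum of the positive coroots of $L$ is $\phi$-invariant and regular. For regular $\tau$, the map $h\mapsto h^{-1}\tau\phi(h)\tau^{-1}$ is bijective on $U$, as one sees from the filtration by height. So $\tau U$ is a single $\phi$-conjugacy class under $U$. Likewise, the Borel subgroups fixed by $\Ad(\tau)\phi$ are exactly the conjugates of $SU$ by $W_J^\phi$.

For general $c_0\in C_\gamma$, the fibre $\Xi\subseteq\bar S$ is finite, non-empty and consists of regular elements. Take $k$ so large that each point of $\Xi$ has a $k$-rational preimage under the surjection
\[\mathbb G_m^{\lI(\gamma)+m}\to\bar S,\qquad(z,z')\mapsto\eta_\gamma(z)\textstyle\prod\alpha_i^\vee(z_i').\]
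For $l\in L^\circ(k)$ with $c_\gamma(l)=c_0$, the automorphism $\Ad(l)\phi$ fixes $\#W_J^\phi$ Borel subgroups. They are distinguished by the associated points of $\Xi$, so all of them are defined over $k$.

\emph{The congruence.} Let $T_n$ be the characteristic function of $U(k)nU(k)$, and convolve with $U(k)$ of volume $1$. Count the triples consisting of $z$, $l$ and a fixed Borel subgroup, sorted by the Bruhat cell $w$ of the latter. This gives
\[\#W_J^\phi\cdot N_\gamma(c_0)=\sum_z\ \sum_{w\in W_J}\ \sum_{\tau\in S(k),\ c_\gamma(\tau)=c_0}\bigl(\text{coefficient of $T_{\dot w\tau}$ in }T_{\eta_\gamma(z)}T_{\dot s_1}\cdots T_{\dot s_m}T_{\phi(\dot w)}\bigr).\]
We have $T_{\dot s_i}T_n=T_{\dot s_in}$ if $s_i$ increases the length. Otherwise $T_{\dot s_i}T_n\equiv\sum_{z'\in k^\times}T_{\alpha_i^\vee(z')n}\pmod Q$, by \eqref{eq:quad}.

As $\ell(w)=\ell(\phi(w))$, a term can be non-zero modulo $Q$ only if $w=\phi(w)$ and all $s_i$ are left descents of $w$. Then $w$ is the longest element of $W_J$. So modulo $Q$, the sum equals the number of $k$-points $(z,z')$ mapping into $\Xi$. This number is $\#\Xi$ times the order of a subgroup of $(k^\times)^{\lI(\gamma)+m}$. For $Q>\#\Xi$, it follows that $N_\gamma(c_0)$ has the same $p$-adic valuation as $\#\Xi/\#W_J^\phi$.
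\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} we may assume $[\dot x]\leq[b]$. Put $\nu=\nu(b)$ and $r=r_x(b)$. Let $Z$ be the affine subspace of codimension $r$ from the proof of Proposition \ref{prop:key}. Now $d_\OO-2<\langle\nu,\omega_\OO\rangle$, so by \eqref{eq:linear}, $c$ is an affine-linear map on $Z$.

(a) By Lemmas \ref{lem:trace}, \ref{lem:measure} and \ref{lem:leaf}, we have $X_x(b)\ne\emptyset$ if and only if $c_\OO$ is not identically zero on $Z$ for any break point $\OO$ of $\nu$. By the same lemmas, the probability that $\nu(g)\leq\nu$ and $c_\OO(g)\ne0$ is
\[\sum_\gamma(1-t)^{\lI(\gamma)}t^{\lII(\gamma)},\qquad t=Q^{-1},\]
summed over the paths with $[b_\gamma]\leq[b]$ and $\langle\nu(b_\gamma),\omega_\OO\rangle=\langle\nu,\omega_\OO\rangle$. By linearity this polynomial is $0$, $t^r$ or $t^r(1-t)$. So it is non-zero if and only if one of these paths has $\lI\leq1$. Now (a) follows from Lemma \ref{lem:first}.

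(b) and (c). Assume $X_x(b)\neq\emptyset$, and let $\gamma_0$ be as in the proof of Theorem \ref{A}. Put $\delta=\dim c(Z)$. For each $k$-point $c_0$ of $c(Z)$, the event $\{\nu(g)\leq\nu,\ c(g)=c_0\}$ has probability $Q^{-r-\delta}$.

Lemma \ref{lem:count} shows that $C_\gamma\subseteq c(Z)$ for all paths of class $[b]$. The contribution of $\gamma_0$ gives
\[(1-Q^{-1})^{\lI(\gamma_0)}Q^{-r}\leq\#C_{\gamma_0}(k)\,Q^{-r-\delta}.\]
Letting $Q$ grow, we get $\delta_{\gamma_0}=\delta$, so $C_{\gamma_0}=c(Z)$.

Fix a general $c_0\in c(Z)$. Its coordinates at break points are non-zero, so only paths of class $[b]$ contribute to the above event. Lemmas \ref{lem:measure} and \ref{lem:leaf} and Proposition \ref{prop:tree} give
\[Q^{-r-\delta}=\sum_{\gamma:\ [b_\gamma]=[b],\ \delta_\gamma=\delta}Q^{-\dim X_\gamma}N_\gamma(c_0).\]
The $N_\gamma(c_0)$ have constant valuation for large $k$, and $\dim X_\gamma$ is maximal only for $\gamma=\gamma_0$. Comparing $p$-adic valuations as $Q\to\infty$ yields $\dim X_{\gamma_0}=r+\delta$, that is,
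\[\lI(\gamma_0)+\ell(u)=\delta_{\gamma_0}.\]
So for $\gamma_0$, the coroots $\beta_i^\vee$ and $\alpha_i^\vee$ are linearly independent modulo $(1-\phi)V$. In particular, $u$ is a twisted Coxeter element of $W_J$.

For any path $\gamma$ of class $[b]$, Lemmas \ref{lem:refl} and \ref{lem:measure} give
\[\ell_{R,\sigma}(\cl x)-\defect(b)\ \leq\ \lI(\gamma)+\ell(u)\ =\ \ell(x)-\langle\nu,2\rho\rangle-2\lII(\gamma),\]
with equality for $\gamma_0$. Any other path would have larger $\lII$ and violate this inequality. So $\gamma_0$ is the only path of class $[b]$, and the equality gives the dimension formula.

The same equality holds for $[b_{x,\max}]$, for which $r_x=0$. Subtracting, we find
\[r=\tfrac12\bigl(\langle\nu(b_{x,\max})-\nu,2\rho\rangle+\defect(b)-\defect(b_{x,\max})\bigr).\]
This is $\length([b],[b_{x,\max}])$ by Chai's formula \cite{Cha,Kot}. Proposition \ref{prop:purity} (b) completes the proof of (b).

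The first claim of (c) now follows from Proposition \ref{prop:tree}. For unramified $G$, \cite[Theorem 1.1]{NSY} states that the fibration is trivial if there is only one path of class $[b]$ and the ADLV of its leaf lifts to the loop group. The lift exists because a Deligne-Lusztig variety of Coxeter type lies in the open Bruhat cell, see \cite{Lus} and \cite[Section 5]{NSY}.
\end{proof}

\section{The basic locus in depth 2}\label{sec:basic}

In this section $G$ is unramified, $K$ is hyperspecial and $\depth(G,\mu)\leq2$. We fix $x\in\Adm(\mu)^K$ with $[\dot x]$ basic. Then $\tw=x\sigma$ acts on $V$ with finite order and fixed space $V_x$. Write $\tw(v)=wv+\lambda$ with $w\in W_0\sigma$. We call a root or an affine root \emph{parallel} if it is constant on $V_x$, and \emph{transversal} otherwise.

\subsection{The choice of a fixed point}

\begin{lemma}\label{lem:bound}
Let $y\in W_0xW_0$, and assume that $y\sigma:v\mapsto w'v+\lambda'$ has a fixed point $v$. Let $\alpha$ be a root that is constant on $V_y$, and let $\xi$ be a linear form with $\xi-\xi\circ w'=\alpha$.
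\begin{enumerate}[(a)]
\item We have $\alpha(v)\leq2$.
\item If $\alpha(v)>1$, then $\xi(\beta^\vee)\geq0$ for every root $\beta$ that is constant on $V_y$ and has $\beta(\lambda')>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\xi$ exists because $\alpha$ vanishes on $V^{w'}$. Neither $\xi(\lambda')=\alpha(v)$ nor $\xi(\beta^\vee)$ depends on its choice. Since $\xi$ and $\xi-\alpha$ have the same norm, $\xi(\alpha^\vee)=1$. So the possible $\xi$ are exactly the $w's_\alpha$-invariant forms with $\xi(\alpha^\vee)=1$.

The dominant conjugate of $\xi$ is $\sigma$-invariant. Hence $\xi$ is a positive combination of forms $w_1\omega_\OO$ for a fixed $w_1\in W_0$, and each form that occurs is $w's_\alpha$-invariant. One of them has a positive integer value $m$ on $\alpha^\vee$. We may therefore take $\xi=w_1\omega_\OO/m$. Then $\alpha(v)=\xi(\lambda')\leq2/m$, which proves (a).

In (b) we get $m=1$. If the integer $\xi(\beta^\vee)$ were negative, then $(s_\beta\xi)(\lambda')\geq\alpha(v)+1>2$. This contradicts $\depth(G,\mu)\leq2$.
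\end{proof}

\begin{lemma}\label{lem:centre}
There is a $v\in V_x$ with $a(v)\geq0$ for all $a\in\Phi_0^+$ and for all transversal affine roots $a>0$.
\end{lemma}
\begin{proof}
We first find $v\in V_x$ with $\alpha(v)\leq1$ for all transversal roots $\alpha$. Suppose there is none, and take a minimal inconsistent subsystem $\alpha_0,\dots,\alpha_l$ of these inequalities. By Farkas' lemma there are $c_i>0$ such that $\sum c_i\alpha_i$ is constant on $V_x$, with value greater than $\sum c_i$. By minimality, any $l$ of the $\alpha_i$ are linearly independent on $V^w$. We have $l\geq1$, and we may assume that $c_0$ is the smallest coefficient.

Put $y=s_{\alpha_1}\cdots s_{\alpha_l}x$. By Lemma \ref{lem:refl}, the fixed space of $y\sigma$ is the non-empty set $V_x\cap\bigcap_{i\geq1}\ker\alpha_i$. On it, $\alpha_0$ is constant and greater than $(c_0+c_1)/c_0\geq2$. This contradicts Lemma \ref{lem:bound} (a).

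Let $w_1$ be the shortest element of the Weyl group of $\Phi_0$ such that $\Phi_0^+$ is non-negative at $w_1v$. As $\tw$ fixes $v$ and preserves $\Phi_0^+$, it commutes with $w_1$. So $w_1$ preserves $V_x$ and the set of transversal roots, and we may replace $v$ by $w_1v$.

Finally, let $a>0$ be transversal and not in $\Phi_0^+$. Some $\tw^ja$ has level at least $1$, and $a(v)=(\tw^ja)(v)\geq1-1=0$.
\end{proof}

Fix such a $v$, and put $\Psi=\{a>0\mid a(v)<0\}$.

\begin{lemma}\label{lem:strings}
The set $\Psi$ contains no complete $\tw$-orbit. It is the disjoint union of $r=r_x(\dot x)$ maximal strings $a,\tw a,\dots,\tw^la$. Along each string the levels are $0,\dots,0,1,\dots,1$, with at least one $1$. Exactly $\ell(x)-2r$ of the walls separating $\mathfrak a$ from $\tw\mathfrak a$ pass through $v$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:centre}, all $a\in\Psi$ are parallel. By Lemma \ref{lem:bound} (a), their level is $0$ or $1$. The average of the orbit of $a$ is the negative constant $a(v)$, so the orbit is not contained in $\Psi$. By \eqref{eq:min}, each string ends in level $1$.

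Consider a wall $a=0$ with $a(v)<0$. It separates $\mathfrak a$ from $\tw\mathfrak a$ if and only if exactly one of $a$ and $\tw^{-1}a$ lies in $\Psi$. So each string accounts for two separating walls that miss $v$. For such a wall, $s_ax$ is not basic. Indeed, a fixed point $v'$ of $s_a\tw$ would satisfy $|s_av'-v|=|v'-v|$, hence $a(v')=0$ and $v'\in V_x$, although $a$ is a non-zero constant on $V_x$. For a wall through $v$, the element $s_ax$ is basic. As $R(x)$ consists of the $s_ax$ for the separating walls, both counts follow.

It remains to exclude sequences $a_0,\dots,a_l$ in $\Psi$ with $a_{i+1}=a_i\circ\tw$, $l\geq2$ and levels $1,0,\dots,0,1$. Take one with $l$ minimal, and write $a_i=a_i(0)-\alpha_i$. Then $\alpha_{i+1}=\alpha_i\circ w$, $\alpha_0(\lambda)=1$, all $\alpha_i(v)>0$, and $\alpha_l(v)>1$.

Suppose that $\alpha_j(\alpha_0^\vee)<0$ for some $1\leq j<l$. The two roots have the same length and are not opposite, so the value is $-1$. Then the $a_i+a_{i+j}$ for $0\leq i\leq l-j$ lie in $\Psi$ and have levels $1,0,\dots,0,1$. Minimality of $l$ forces $j=l-1$.

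Choose $\xi_0$ with $\xi_0-\xi_0\circ w=\alpha_0$, and put $\xi_i=\xi_0\circ w^i$. We have $\xi_0(\alpha_0^\vee)=1$, so $\xi_1(\alpha_0^\vee)=-1$. Lemma \ref{lem:bound} (b) for $\alpha_l$ gives
\[0\leq\xi_l(\alpha_0^\vee)=-1-\sum_{j=1}^{l-1}\alpha_j(\alpha_0^\vee).\]
By the previous paragraph, this forces $\alpha_{l-1}(\alpha_0^\vee)=-1$ and $\xi_l(\alpha_0^\vee)=0$. So $\alpha_1+\alpha_l$ is a parallel root, greater than $1$ at $v$, and $(\xi_1+\xi_l)(\alpha_0^\vee)=-1$. This contradicts Lemma \ref{lem:bound} (b).
\end{proof}

\subsection{Proof of Theorem \ref{C}}

If $[b]$ is not basic, then $\langle\nu(b),\omega_\OO\rangle>0$ for all $\OO$, since the adjoint group is $F$-simple. So $\depth(G,\mu,b)<2$, which proves (a). The criterion in (b) follows from Theorem \ref{A} (a). We may thus assume that $b=\dot x$ is basic.

Let $\phi$ now denote $\Ad(\dot x)\circ\sigma$. Then $J_b(F)=G(\breve F)^\phi$ and
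\[X_x(b)=\{gI\mid g^{-1}\phi(g)\in I\phi(I)\}.\]
Let $U_a$ be the subgroup of a root group that fixes the half-apartment $a\geq0$, so that $\phi(U_a)=U_{\tw a}$. Let $K_1$ be the first congruence subgroup of $K$. Let $P$ be the $\phi$-stable parahoric subgroup at $v$, and put $I_P=I\cap P$, $\mathcal P=P^\phi$ and
\[Y=\{gI\mid g\in P,\ g^{-1}\phi(g)\in I_P\,\phi(I_P)\}\subseteq X_x(b).\]
The subgroups of $I$ that occur below are products of their intersections with the torus and with the root groups, in any order \cite[6.4.48]{BT}. Write $\Psi=\Psi_0\sqcup\Psi_1$ according to the level.

\medskip\noindent\emph{Step 1: a normal form.} Let $R$ be a strictly henselian perfect local $\overline{\mathbb F}_q$-algebra. We claim that every $R$-point of $X_x(b)$ has a representative $g$ with $g^{-1}\phi(g)\in K_1$, and that for a point of $Y$ we can take $g\in P$.

We may assume $g^{-1}\phi(g)\in hK_1$, where $h$ is a product of elements of the torus and of groups $U_a$ with $a>0$ of level $0$. Replacing $g$ by $gh$ replaces $h$ by $\phi(h)$, and the factors of level at least $1$ can be absorbed into $K_1$. By \eqref{eq:min}, after finitely many steps only the torus and the roots in $\Phi_0^+$ remain. They generate a connected $\phi$-stable subgroup of $I_P$, and we apply Lang's theorem to it. For a point of $Y$, all these modifications take place in $I_P$.

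\medskip\noindent\emph{Step 2: the structure of $Y$.} Let $P\supset P^1\supset P^2\supset\cdots$ be the Moy-Prasad filtration at $v$, and put
\[Y_i=\{g\in P/I_PP^i\mid g^{-1}\phi(g)\in I_P\,\phi(I_P)P^i\}.\]
By Lemma \ref{lem:strings}, $Y_1$ is a classical Deligne-Lusztig variety of dimension $\ell(x)-2r$. For large $i$ we have $Y_i=Y$.

Let $A$ be the vector group $P^i/P^{i+1}$, and let $A_I\subseteq A$ be the image of $I\cap P^i$. As in Step 1, an $R$-point of $Y_i$ has a representative with $g^{-1}\phi(g)=\kappa c$, where $\kappa\in K_1\cap P$ and $c\in P^i$. The points of $Y_{i+1}$ above it are the $gz$ with $z\in A/A_I$ and
\[\Ad(\kappa)^{-1}z-\phi(z)\equiv c\pmod{A_I+\phi(A_I)}.\]
The space $A/A_I$ has one coordinate $z_a$, belonging to $U_{-a}$, for each $a\in\Psi$ with the appropriate value $a(v)$. There is one equation for each such $a$ that does not begin its string. It has the form
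\[z_a+(Nz)_a-\epsilon_a\,z_{\tw^{-1}a}^{\,q}=c_a,\]
with $\epsilon_a$ a non-zero constant and $N=\Ad(\kappa)^{-1}-1$.

Since $\kappa\in K_1$, the term $(Nz)_a$ vanishes for $a\in\Psi_1$, and it only involves coordinates from $\Psi_1$. By Lemma \ref{lem:strings}, we can choose the last coordinate of each string freely and solve backwards uniquely, first in $\Psi_1$ and then in $\Psi_0$. So $Y_{i+1}\to Y_i$ is \'etale locally a trivial fibration in affine spaces. The total relative dimension is the number $r$ of strings.

By Theorem \ref{A}, $Y$ has pure dimension $\ell(x)-r=\dim X_x(b)$, and the union of the $jY$ for $j\in J_b(F)$ is dense in $X_x(b)$.

\medskip\noindent\emph{Step 3: the translates of $Y$ are disjoint and closed.} All levels in $\Psi$ are at most $1$, so $P$ contains the second congruence subgroup of $K$. Hence
\[\mathcal E=K_1/(K_1\cap P)=K_1P/P\]
is a vector group with coordinates indexed by $\Psi_1$. The map $\phi$ shifts these coordinates along the strings. Discarding the last coordinate of each string, we obtain a nilpotent endomorphism $\bar\phi$ of $\mathcal E$.

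Let $gI$ be a geometric point of $jY$, with $\kappa=g^{-1}\phi(g)\in K_1$. We claim that
\begin{equation}\label{eq:recover}
g^{-1}jP=\sum_{i\geq0}\bar\phi^{\,i}(\bar\kappa)\in\mathcal E,
\end{equation}
and that the last coordinates of this element vanish.

By Step 1 there is an $h\in I$ with $gh\in jP$ and $h^{-1}\kappa\phi(h)\in K_1\cap P$. Then $\phi(h)\in hK_1$, so $h$ lies in $I'=I\cap\phi^{-1}(I)$. Put $D=K_1I_P$. By Lemma \ref{lem:strings}, no positive affine root outside $\Psi_0$ is mapped into $\Psi_0$ by $\tw$. Hence $\phi(D\cap I')\subseteq D$.

Write $hD=h_0D$, with $h_0$ a product of elements of groups $U_a$, $a\in\Psi_0$. Then $h_0\in I'$, so $hD=\phi(h)D=\phi(h_0)D$. The factors of $\phi(h_0)$ of level $1$ can be dropped. We have thus moved all factors of $h_0$ one step along their strings. Iterating gives $h\in D$.

Therefore $h\in h_1P$, where $h_1$ is a product of elements of groups $U_a$ with $a,\tw a\in\Psi_1$. The equality $hP=\kappa\phi(h)P$ becomes $\bar h_1=\bar\kappa+\bar\phi(\bar h_1)$. As $g^{-1}jP=hP$, the claim follows.

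By \eqref{eq:recover}, a point of $jY$ determines $j\mathcal P$. So the translates of $Y$ are disjoint.

Next, let $R$ be a valuation ring with algebraically closed fraction field, and take an $R$-point of $X_x(b)$ whose generic point lies in $Y$. Represent it by $g$ as in Step 1. The right side of \eqref{eq:recover} lies in $\mathcal E(R)$, and its last coordinates vanish. So it lifts to an $h_1\in K_1(R)$ with $\phi(h_1)\in K_1(R)$. Then $gh_1\in P(R)$, since this holds at the generic point, and $(gh_1)^{-1}\phi(gh_1)\in K_1\cap P$. So the whole $R$-point lies in $Y$, and $Y$ is closed.

Each $jY$ is thus a union of irreducible components, and the $jY$ cover $X_x(b)$ by Theorem \ref{A} (c). Being disjoint, they are also open.\qed

\section{Optimality of the bounds}\label{sec:sharp}

\begin{lemma}\label{lem:gap}
The relative depth takes no value strictly between $2$ and $21/10$.
\end{lemma}
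\begin{proof}
At a break point of $\nu(b)$, the number $c_\OO=\langle\mu-\nu(b),\omega_\OO\rangle$ is a non-negative integer \cite{Cha}. Put $\mu'=\mu-\sum c_\OO\alpha_\OO^\vee$, summed over the break points, with one $\alpha_\OO\in\OO$ for each. Then $\mu'$ is dominant for the centralizer $M$ of $\nu(b)$, and the maximum of the remaining $c_\OO$ is $\depth(M,\mu')$. So it suffices to consider $\depth(G,\mu)$. By \cite[Remark 2.2 and Lemma 2.4]{SV}, we may assume $\Phi$ irreducible.

A rational number strictly between $2$ and $21/10$ has denominator at least $11$. Outside split type $A$, each $\omega_\OO$ has order at most $4$ modulo the root lattice. So we may take $G=\GL_n$ with $n\geq11$. After a central twist and duality, $s=\sum\mu_i$ lies in $[0,n/2]$. We have $\langle\mu,\omega_j\rangle=\mu_1+\dots+\mu_j-js/n$.

If $s\geq4$, taking $j=s$ shows that the depth is at least $s(n-s)/n\geq28/11$. If $s\leq3$ and the depth exceeds $2$, then $\mu_1+\dots+\mu_j\geq3$ for some $j\leq3$. The depth is then at least $3-9/11>21/10$.
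\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first claim is Lemma \ref{lem:gap}. Let $G=\GL_{10}$, and let $\tau$ be the length zero element of Kottwitz point $1$. Number the simple reflections modulo $10$ so that $\tau s_i\tau^{-1}=s_{i+1}$ and $s_0\notin W_0$. We abbreviate $\tau^3s_{i_1}\cdots s_{i_m}$ by the word $i_1\cdots i_m$.

Take $x=0943210$. As an affine permutation, $x$ has the window $(2,3,5,6,7,9,10,11,14,18)$. This is increasing and satisfies $i\leq x(i)\leq i+10$, so $x\in\Adm(\omega_3^\vee)^K$.

A cyclic shift, written $\sim$, exchanges a first letter $i$ with a last letter $i+3$. Together with the braid relations, this gives
\begin{align*}
0943210&=4093210\sim0932107=7093210\sim\underline{77}09321,\\
09321&=30921\sim09216=60219\sim\underline{66}021,\\
021&=201\sim015=501\sim018=801\sim0\underline{11},\\
6021&=2601\sim6015=6051\sim8605=6058\sim5605=0656\sim6563=3656\sim65\underline{66},\\
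65&\sim59=95\sim52=25\sim\underline{55}.
\end{align*}
In each line, the edge of type I deletes one underlined letter and the edge of type II deletes both.

The words $0$ and $5$ are straight, with Newton point $\bigl((\frac13)^{3},(\frac27)^{7}\bigr)$. The edges of type II lead from $x$ to $0$, so this is $\nu(\dot x)$. Its relative depth is $2$. The path through $09321$, $6021$ and $65$ to the empty word ends in the basic class. This proves (a).

The words $709321$ and $01$ have slopes $\frac12,\frac13,\frac15$ and $\frac13,\frac14$, respectively, so their classes are not $\leq[\dot x]$. The word $6021$ is basic. By Lemma \ref{lem:first} and Proposition \ref{prop:key}, $F_{x,\dot x}=t^2$. The paths to $0$, to $5$ and to the empty word already contribute
\[t^3+t^2(1-t)^2+t^3(1-t)=t^2.\]
Hence $X_x(\dot x)$ consists of exactly two pieces.

The group $J=J_{\dot x}(F)$ is a product of unit groups of two division algebras. It has a unique parahoric subgroup $\mathcal P$, whose Deligne-Lusztig varieties are points. Both pieces fibre over the discrete set $J/\mathcal P$. Over large finite fields, the fibres have $Q^2(Q-1)^2$ and $Q^3$ points.

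Suppose that a connected component were an iterated fibration over a point. It would be irreducible, so it would contain exactly one fibre of the dense piece and have stabilizer $\mathcal P$. By transitivity of $J$, it would also contain exactly one fibre of the other piece. It would thus have $Q^2(Q^2-Q+1)$ points, which is not of the form $Q^j(Q-1)^i$. This proves (b).
\end{proof}

\begin{example}\label{ex}
(a) The pair $(\GL_3,(2,0,-2))$ has depth $2$. The element $x=s_0s_1s_2s_1s_0\in\Adm(\mu)^K$ reduces to the translation $s_1s_2s_1s_0$ and to $s_1s_2s_1\in W_0$. So $B(G)_x=\{[1],[\varepsilon^{(1,0,-1)}]\}$, which is not an interval.

(b) The pair $(\GL_{10},\omega_2^\vee)$ has depth $8/5$. Take $x=\tau^2s_0s_2s_5s_7\in\Adm(\mu)$. With the analogous notation, $0257\sim\underline{22}57$, $257\sim2\underline{77}$ and $57\sim\underline{77}$. The leaf $27$ is not basic. The leaves $2$ and $7$ are basic and have $\lII=1$, and the remaining leaf has $\lII=2$. So for basic $b$, the group $J_b(F)$ has two orbits on the top-dimensional components of $X_x(b)$. Thus Theorem \ref{A} (c) does not extend from $\Adm(\mu)^K$ to $\Adm(\mu)$.
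\end{example}

\end{document}
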